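\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\parskip\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Witt}{\mathbf{W}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}

\title{Morphisms of Bruhat--Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-degenerate morphisms between Bruhat--Tits buildings of the same type and of dimension at least two. This includes the locally surjective morphisms of all thick irreducible affine buildings of dimension at least three. For split groups the morphisms come from rings such as $\Z_p[[t]]$ and Fontaine's ring $\Ainf$.
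\end{abstract}

{\footnotesize AMS Classification: 20E42, 51E24, 20G25}

\section{Introduction}

The subject of this paper is the classification of maps between affine buildings which need not be injective. For spherical buildings the epimorphisms are known. Those of projective spaces and Moufang planes come from total subrings of the coordinatizing division ring, by work of Klingenberg~\cite{Kli}, Skornjakov~\cite{Sko}, Andr\'e~\cite{And}, and Faulkner and Ferrar~\cite{FF}. Struyve~\cite{Str} treated the spherical Moufang buildings defined over a field, and Schwer and Struyve~\cite{SS} the remaining polar spaces. These results extend Tits' classification of spherical buildings~\cite{Tit74} from objects to epimorphisms.

We do the same for his classification of affine buildings~\cite{Tit86}, and we drop surjectivity. We determine all type-preserving simplicial maps between Bruhat--Tits buildings which keep at least three chambers of each panel distinct. No equivariance is assumed. The proof is uniform, so it covers the pseudo-quadratic, exceptional and mixed types, as well as skew fields of infinite dimension over their centre. In general the answer is given in terms of root groups. For split groups, and for special linear groups over skew fields, we reduce it to a single ring homomorphism.

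Earlier work on maps between affine buildings concerns isomorphisms~\cite{Tit86}, base change~\cite{SS12}, and more generally maps which are given on every apartment by one affine map, as studied by Appenzeller, Flamm and Jaeck~\cite{AFJ}. A type-preserving simplicial map of that kind is injective, whereas our maps may fold apartments. Maps of the latter sort arise in algebraic geometry by specialization in proper families of affine flag varieties, see Pappas and Zhu~\cite{PZ}, Ansch\"utz~\cite{Ans} and Bando~\cite{Ban}. The rings in our examples are familiar from that subject. We know of no earlier classification.

The affine case does not reduce to the spherical one. A morphism may fold geodesic rays, so it does not directly induce a map of the buildings at infinity. Nor is its image determined by the identifications it makes inside spherical residues. For instance, the building over $\Q((t))$ has epimorphisms onto the buildings over $\Q_p$ and over $\mathbb{F}_p((t))$ which make the same identifications in every such residue.

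We take from~\cite{Str} the plan of showing that root elations descend. The rigidity statement needed for this is modelled on~\cite[Thm.~4.1.1]{Tit74}, with panel trees in the role of panels. For existence we combine factorizations patterned on~\cite[\S\S6.4--6.5]{BT} with the simple connectedness of buildings.

The results are stated in Section~\ref{section:main}. All buildings in this paper are thick and simplicial, and all maps preserve types.

\section{Bruhat--Tits buildings and their morphisms}\label{section:def}

We fix an irreducible affine Coxeter system $(W,S)$ of rank $n+1\geq 3$. Affine buildings are of this type, and carry the complete system of apartments and the usual CAT(0) metric. We write $\delta$ for the Weyl distance. A panel is regarded both as a simplex and as the set of chambers containing it. Groups act on the left.

A \emph{morphism} $\phi:X\to X'$ is a type-preserving simplicial map or, equivalently, a map on chambers which sends $s$-panels into $s$-panels for all $s\in S$. It does not increase distances. We call $\phi$ \emph{non-degenerate} if the image of every panel has at least three chambers, and an \emph{epimorphism} if it maps every panel onto a panel. An apartment is \emph{good} if $\phi$ is injective on it.

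\begin{rem}
For spherical buildings, surjectivity implies surjectivity on panels~\cite[Lem.~4.1]{Str}. For affine buildings, surjectivity alone says very little. A building of type $\tilde{\mathsf A}_2$ retracts onto an apartment, which folds onto the strip between two neighbouring walls. This strip is a gallery of type $\dots123123\dots$. It can be mapped to any gallery of that type, with repetitions allowed, and hence onto any countable building of type $\tilde{\mathsf A}_2$.
\end{rem}

Let $\Sigma$ be an apartment of $X$, and $\Sigma^\infty$ its boundary in the spherical building $X^\infty$ at infinity. Let $\Phi$ be the set of roots of $\Sigma^\infty$, which we also view as linear forms. Each half-apartment $\alpha$ of $\Sigma$ has a \emph{direction} in $\Phi$, always denoted by $a$. We write $-\alpha$ for the opposite half-apartment, $\alpha^+$ for the smallest half-apartment properly containing $\alpha$, and $s_\alpha$, $s_a$ for the reflections. A panel of $\Sigma^\infty$ is \emph{interior} to $a$ if both of its chambers in $\Sigma^\infty$ belong to $a$.

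The \emph{root group} $U_a$ consists of the automorphisms of $X^\infty$ fixing all chambers on all panels interior to $a$. One calls $X$ a \emph{Bruhat--Tits building} if $X^\infty$ is Moufang, that is, if every root group is transitive on the apartments containing its root. This is automatic for $n\geq3$. We use the following standard facts about Bruhat--Tits buildings, see~\cite[\S\S6--7]{BT}, \cite{Tit86} and~\cite[Ch.~3, 12, 13]{Wei}.
\begin{itemize}
\item[(B1)] The group $U_a$ acts on $X$. It is sharply transitive on the apartments which contain a half-apartment of $\Sigma$ of direction $a$, and each $u\in U_a$ fixes $\Sigma\cap u\Sigma$ pointwise. We write $U_\alpha$ for the subgroup of $U_a$ fixing $\alpha$ pointwise.
\item[(B2)] For $u\in U_\alpha\setminus U_{\alpha^+}$ there are unique $\kappa(u),\lambda(u)\in U_{-a}$ such that $\mu(u)=\kappa(u)u\lambda(u)$ stabilizes $\Sigma$. They lie in $U_{-\alpha}\setminus U_{(-\alpha)^+}$, and $\mu(u)$ induces $s_\alpha$ on $\Sigma$.
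\item[(B3)] If $b\neq\pm a$, then $[U_a,U_b]\subset U_{a_1}\cdots U_{a_r}$, where $a_1,\dots,a_r$ are the roots in the open cone spanned by $a$ and $b$, listed from $a$ to $b$.
\end{itemize}

The basic examples are the following. Let $K$ be a field which is complete for a surjective valuation $\nu:K^*\to\Z$, with valuation ring $\cO_K$ and residue field $\overline K$. Let $G$ be the split adjoint group with a given irreducible reduced root system $\Phi$ of rank $n$. If $\Phi=\mathsf A_n$ we allow $K$ to be a skew field, with $G(K)=\mathrm{PGL}_{n+1}(K)$. We write $X(K)$ for the building of $G(K)$, $\Sigma$ for its standard apartment, and $x_a:K\to U_a$ for the standard parametrizations.

\section{Statement of the main results}\label{section:main}

Let $X$ and $X'$ be Bruhat--Tits buildings. Identify an apartment $\Sigma$ of $X$ with an apartment $\Sigma'$ of $X'$ by a type-preserving isomorphism. Objects attached to $X'$ carry a prime.

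Suppose we are given subgroups $V_a\leq U_a$ and homomorphisms $f_a:V_a\to U'_a$ for $a\in\Phi$. Put $V_\alpha=V_a\cap U_\alpha$, and let $\Gamma_\alpha\leq\Gamma_a\leq\Aut(X)\times\Aut(X')$ be the graphs of $f_a$ on $V_\alpha$ and on $V_a$. An element $u\in V_\alpha$, or the pair $(u,f_a(u))$, is a \emph{unit} for $\alpha$ if $f_a(u)\notin U'_{\alpha^+}$. We apply $\kappa$, $\lambda$ and $\mu$ to pairs componentwise. The family $(V_a,f_a)$ is a \emph{place} if the following conditions hold for all $\alpha$.
\begin{itemize}
\item[(P1)] We have $f_a(V_\alpha)\subset U'_\alpha$, and there is a unit for $\alpha$. The group $V_a$ is closed, that is, it is the intersection of the sets $V_aU_\beta$ with $\beta$ of direction $a$.
\item[(P2)] In the notation of (B3), $[\Gamma_a,\Gamma_b]\subset\Gamma_{a_1}\cdots\Gamma_{a_r}$.
\item[(P3)] If $g\in\Gamma_\alpha$ is a unit, then $\kappa(g),\lambda(g)\in\Gamma_{-a}$, and $\mu(g)\Gamma_b\,\mu(g)^{-1}=\Gamma_{s_ab}$ for all $b\in\Phi$.
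\item[(P4)] If $u\in U_\alpha\setminus U_{\alpha^+}$, then $u\in V_\alpha U_{\alpha^+}$ or $\kappa(u)^{-1}\in V_{-\alpha}U_{(-\alpha)^+}$.
\end{itemize}
Each condition takes place in a root subsystem of rank at most two.

\begin{Theorem}\label{main1}
Let $X$ and $X'$ be Bruhat--Tits buildings of the same type and of dimension at least two.
\begin{itemize}
\item[(i)] Every non-degenerate morphism $X\to X'$ maps some apartment $\Sigma$ isomorphically onto an apartment $\Sigma'$.
\item[(ii)] Fix an identification $\Sigma\cong\Sigma'$. For every place there is a unique morphism $\phi$ extending it such that $\phi\circ u=f_a(u)\circ\phi$ for all $a\in\Phi$ and $u\in V_a$. This defines a bijection from the places to the non-degenerate morphisms extending the identification.
\item[(iii)] The group generated by the $V_a$ is transitive on the chambers of $X$ and on the good apartments. The morphism $\phi$ is an epimorphism if and only if $f_a(V_\alpha)=U'_\alpha$ for all $\alpha$.
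\end{itemize}
\end{Theorem}

For epimorphisms no hypothesis on the target is needed, even in dimension two. The spherical counterpart is the first main result of~\cite{Str}.

\begin{Theorem}\label{main2}
The image of a Bruhat--Tits building under an epimorphism is a Bruhat--Tits building.
\end{Theorem}

We now make the classification explicit for the buildings $X(K)$, with $\Phi$ fixed. A subring of a skew field is \emph{total} if it contains $r$ or $r^{-1}$ for every $r\neq0$. Its non-invertible elements form its unique maximal ideal. An \emph{affine place} from $K$ to $K'$ is a closed subring $A\subset\cO_K$ together with a ring homomorphism $f:A\to\cO_{K'}$ such that the following hold.
\begin{itemize}
\item[(A1)] There is a $\pi\in A$ such that $\pi$ and $f(\pi)$ are uniformizers and $A\cap\pi\cO_K=\pi A=A\pi$.
\item[(A2)] The ring $\overline A=A/\pi A$ is a total subring of $\overline K$, and its maximal ideal is the kernel of the induced map $\overline A\to\overline{K'}$.
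\end{itemize}
The ring $A[\pi^{-1}]\subset K$ does not depend on the choice of $\pi$, and $f$ extends uniquely to a homomorphism from this ring to $K'$.

\begin{Theorem}\label{main3}
Let $\Phi$ be irreducible of rank at least two.
\begin{itemize}
\item[(i)] For every affine place $(A,f)$ there is a unique morphism $\phi_{A,f}:X(K)\to X(K')$ which is the identity on $\Sigma$ and satisfies $\phi_{A,f}\circ x_a(r)=x_a(f(r))\circ\phi_{A,f}$ for all $a\in\Phi$ and $r\in A[\pi^{-1}]$. It is non-degenerate.
\item[(ii)] Every non-degenerate morphism $X(K)\to X(K')$ has the form $g'\circ\phi_{A,f}\circ g^{-1}$ with $g\in G(K)$ and $g'\in G(K')$ type-preserving. If $K$ and $K'$ are commutative, then $(A,f)$ is unique.
\item[(iii)] The morphism $\phi_{A,f}$ is an epimorphism if and only if $f(A)=\cO_{K'}$. Every epimorphism from $X(K)$ onto any building is of this form, up to isomorphisms.
\end{itemize}
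\end{Theorem}

For example, let $O$ be a total subring of a skew field $D$, with residue skew field $D'$. Then $O[[t]]\to D'[[t]]$ is an affine place from $D((t))$ to $D'((t))$, whether or not $O$ comes from a valuation. The two corollaries below show phenomena with no spherical analogue.

\begin{cor}\label{cor:Q}
Let $X=X(\Q((t)))$.
\begin{itemize}
\item[(i)] The images of the non-injective epimorphisms of $X$ are exactly the buildings $X(F)$, where $F$ is a non-archimedean local field with residue field of prime order.
\item[(ii)] For a fixed residue field, these epimorphisms can be chosen so that they all identify the same pairs of chambers within each spherical residue.
\item[(iii)] For every prime $p$ and every finite extension $F$ of $\Q_p$ there is a surjective non-degenerate morphism $X\to X(F)$.
\end{itemize}
\end{cor}

\begin{cor}\label{cor:Ainf}
Let $C$ be a complete algebraically closed extension of $\Q_p$, with valuation ring $\cO_C$ and residue field $k$. Let $\Witt(k)$ be the ring of Witt vectors. Consider the affine places from $K=C((t))$ to $\Witt(k)[1/p]$ for which $\overline A\to k$ is the reduction map $\cO_C\to k$. Up to automorphisms of $\cO_K$ inducing the identity on $\overline K=C$, there is exactly one. It is given by Fontaine's rings $\Ainf\subset\BdR\cong C[[t]]$ and the canonical map $\Ainf\to\Witt(k)$.
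\end{cor}

Thus $\Ainf$ is singled out by a problem in incidence geometry. The same two ring maps underlie the specialization map of~\cite{Ans}.

\section{Auxiliary results}\label{section:aux}

We first study products of root elations. Sections~\ref{section:good} to~\ref{section:rigid} concern morphisms of arbitrary affine buildings and lead to the rigidity statement on which the classification rests. Section~\ref{section:formulas} lists formulas for $X(K)$.

\subsection{Products of root elations}

A sequence $a_1,\dots,a_r$ in $\Phi$ is \emph{ordered} if for each $i$ some panel on the wall of $a_i$ is interior to $a_{i+1},\dots,a_r$. The sequence in (B3) is ordered. So is a positive system of roots, listed in the order in which they are left by a minimal gallery from its chamber to the opposite chamber. In this second case the roots in the open cone spanned by $a_i$ and $a_j$ have indices strictly between $i$ and $j$.

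\begin{lemma}\label{lemma:fix}
Let $X$ be a Bruhat--Tits building and $p$ a point of $\Sigma$.
\begin{itemize}
\item[(i)] If an automorphism fixes a sector of $\Sigma$ pointwise and maps $p$ into $\Sigma$, then it fixes $p$.
\item[(ii)] Let $a_1,\dots,a_r$ be ordered and $u_i\in U_{a_i}$. If $u_1\cdots u_r$ fixes $p$, then every $u_i$ fixes $p$.
\end{itemize}
\end{lemma}
\begin{proof}
A point of $\Sigma$ is determined by its distances to the points of a sector. This gives (i).

For (ii), suppose that $u=u_1^{-1}$ moves $p$, and put $\alpha=\Sigma\cap u\Sigma$. Then $\lambda(u)$ fixes $p$, so
$$\kappa(u)u_2\cdots u_rp=\kappa(u)up=s_\alpha p\neq p.$$
The roots $-a_1,a_2,\dots,a_r$ have a chamber in common, so $\kappa(u)u_2\cdots u_r$ fixes a sector pointwise. This contradicts (i). Hence $u_1$ fixes $p$, and we conclude by induction.
\end{proof}

\subsection{Good apartments}\label{section:good}

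Let $\phi:X\to X'$ be a morphism. A gallery is \emph{taut} if it is minimal and consecutive chambers have distinct images. Its image has the same reduced type, and is therefore minimal. So if $\phi$ identifies no two adjacent chambers of an apartment, then it maps this apartment isomorphically onto an apartment.

A generic line in the Coxeter complex passes through a bi-infinite minimal gallery which crosses every wall. We fix the type of one such gallery, and call the galleries of this type \emph{generic}. Like any set isometric to a subset of $W$, a generic gallery lies in an apartment~\cite[Thm.~5.73]{AB}.

\begin{lemma}\label{lemma:good}
An apartment containing a taut generic gallery is good. In particular, a non-degenerate morphism has a good apartment. For an epimorphism, every apartment of $X'$ is the image of a good apartment.
\end{lemma}
\begin{proof}
Let $(x_i)_{i\in\Z}$ be the gallery. It crosses all walls of the apartment. So any two adjacent chambers of the apartment are consecutive on a minimal gallery from $x_{-i}$ to $x_i$ when $i$ is large. Since $\phi$ preserves the gallery distance from $x_{-i}$ to $x_i$, it does not identify them. For the other assertions, construct a taut generic gallery one chamber at a time, in the last case by lifting a given generic gallery.
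\end{proof}

\subsection{Wall trees and panel trees}\label{section:trees}

We recall the trees of Tits~\cite{Tit86}; see also~\cite[Ch.~10, 11]{Wei} and~\cite[\S4]{KW}. Let $\Xi$ be an apartment, $P$ a panel of $\Xi^\infty$, and $-P$ the opposite panel of $\Xi^\infty$. Let $Z(\Xi,P)$ be the union of the apartments whose boundary contains $P$ and $-P$. It is the parallel set of any line joining interior points of these two panels. It splits as $T\times E$, where $T$ is a thick simplicial tree and $E$ is a Euclidean space of dimension $n-1$.

The apartments in $T\times E$ are the sets $\ell\times E$ with $\ell$ a line of $T$. For a vertex $v$ of $T$ the set $\{v\}\times E$ is a wall. The chambers of $X$ on any one panel of this wall lie in $T\times E$, and they correspond bijectively to the edges at $v$.

The \emph{panel tree} $T_P$ consists of the sector-panels of direction $P$, two of them being identified if they share a sub-sector-panel. Every class has a representative in exactly one flat $\{q\}\times E$, and this identifies $T_P$ with $T$. The ends of $T_P$ correspond to the chambers of $X^\infty$ on $P$. An automorphism of a thick tree which fixes all ends is trivial. Hence, in a Bruhat--Tits building,
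\begin{equation}\label{eq:trivial}
U_a\text{ acts trivially on }T_P\text{ whenever $P$ is interior to }a.
\end{equation}

\begin{lemma}\label{lemma:tree}
Let $\Xi$ be good for a morphism $\phi$, let $P$ be a panel of $\Xi^\infty$, and let $P'$ be its image. Then $\phi$ maps $Z(\Xi,P)=T\times E$ into $Z(\phi\Xi,P')=T'\times E$ by a map $\phi_T\times\id$, where $\phi_T$ sends edges onto edges. The corresponding map $\phi_P:T_P\to T_{P'}$ does not depend on $\Xi$.
\end{lemma}
\begin{proof}
Fix an origin in $\Xi$. For a unit vector $\eta$ of $E$, let $h_\eta$ be the Busemann function of the ray from the origin in direction $\eta$, and $h'_\eta$ that of the image ray. Since $\phi$ does not increase distances, $h'_\eta\circ\phi\leq h_\eta$. For $z\in T\times E$ we obtain
$$0\leq h'_\eta(\phi z)+h'_{-\eta}(\phi z)\leq h_\eta(z)+h_{-\eta}(z)=0.$$
Equality on the left means that $\phi z$ lies in the parallel set of the image line. Taking $\eta$ in the interior of $P$ shows that $\phi z\in T'\times E$. We also get $h'_\eta(\phi z)=h_\eta(z)$ for all $\eta$, so $\phi$ preserves the $E$-coordinate. As $\phi$ does not increase distances, the $T'$-coordinate of $\phi$ is constant on each flat $\{q\}\times E$. Thus $\phi=\phi_T\times\id$.

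The point $q$ is a vertex if and only if $\{q\}\times E$ meets no open chamber, and $\phi$ is an isometry on each chamber. So $\phi_T$ maps vertices to vertices and edges isometrically onto edges.

Finally, $\phi_P$ sends the class of a sector-panel to the class of the image of any sufficiently deep sub-sector-panel. This description does not involve $\Xi$.
\end{proof}

The last description also shows that forming $\phi_P$ is compatible with composition with automorphisms.

The apartment $\ell\times E$ is good if and only if consecutive edges of $\ell$ have distinct images. We then call $\ell$ a \emph{good line}. If $\phi$ is non-degenerate, the edges at each vertex have at least three images. So every segment or ray on which $\phi_T$ is injective extends to a good line. If $\phi$ is an epimorphism, then paths in $T'$ lift to $T$, starting from any preimage of their first vertex.

\subsection{Rigidity}\label{section:rigid}

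The next lemma spreads information from a single chamber at infinity over the whole building.

\begin{lemma}\label{lemma:spread}
Let $\phi$ be non-degenerate. Let $\cM$ be a non-empty set of pairs $(\Xi,\zeta)$, with $\Xi$ a good apartment and $\zeta$ a chamber of $\Xi^\infty$. Suppose that, along with $(\Xi,\zeta)$, the set $\cM$ contains
\begin{itemize}
\item[(a)] the pair $(\Xi,-\zeta)$, where $-\zeta$ is opposite to $\zeta$ in $\Xi^\infty$, and
\item[(b)] every pair $(\Xi_1,\zeta)$ such that $\Xi_1$ is good, $\zeta\in\Xi_1^\infty$, and $\Xi_1\subset Z(\Xi,P)$ for a panel $P$ of $\zeta$.
\end{itemize}
Let $\cA$ be the set of apartments occurring in $\cM$. Then $(\Xi,\zeta)\in\cM$ for all $\Xi\in\cA$ and all chambers $\zeta$ of $\Xi^\infty$. Moreover, every finite taut gallery lies in a member of $\cA$.
\end{lemma}
\begin{proof}
Let $(\Xi,\zeta)\in\cM$, let $P$ be a panel of $\zeta$, and write $Z(\Xi,P)=T\times E$. An oriented good line $\ell$ determines a pair, consisting of $\ell\times E$ and the chamber on $P$ given by the positive end of $\ell$. Call $\ell$ \emph{marked} if this pair is in $\cM$. We claim that all oriented good lines are marked.

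By (b), good lines with the same positive end are marked or unmarked together. The same holds for negative ends, by (a) and by (b) applied to $-P$. Given two good lines through the same oriented edge, the negative half of one and the positive half of the other form a good line. So these two lines are also marked or unmarked together, and we may speak of marked oriented edges.

Let $e,e'$ be edges at a vertex $v$ with distinct images. Some good line enters $v$ along $e$ and leaves along $e'$. Hence the incoming edge $e$ is marked if and only if the outgoing edge $e'$ is. For any two edges at $v$ there is a third whose image differs from both of theirs. It follows that all oriented edges at $v$ are marked as soon as one is. Since $T$ is connected, the claim follows.

Reversing the line of $\Xi$ replaces $\zeta$ by its neighbour across $P$. This proves the first assertion. The claim now shows that for $\Xi\in\cA$ and any panel $P$ of $\Xi^\infty$, all good apartments of $Z(\Xi,P)$ belong to $\cA$.

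A chamber adjacent to a chamber of $\Xi$ lies in some $Z(\Xi,P)$, and hence in a good apartment of $Z(\Xi,P)$. So the members of $\cA$ cover $X$. Finally, let $x_0,\dots,x_{m+1}$ be taut, and assume by induction that $x_0,\dots,x_m$ lie in $\Xi\in\cA$. Write the wall of $\Xi$ through the common panel of $x_m$ and $x_{m+1}$ as $\{v\}\times E$. By minimality, $x_0,\dots,x_m$ lie on one side of this wall, say in $\rho\times E$ with $\rho$ a ray from $v$. The map $\phi_T$ is injective on the union of $\rho$ and the edge of $x_{m+1}$. Extending this union to a good line gives the required apartment.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\phi,\psi:X\to X'$ be non-degenerate morphisms, and let $\Sigma$ be good for both. Suppose that $\phi_P=\psi_P$ for all panels $P$ of one chamber of $\Sigma^\infty$.
\begin{itemize}
\item[(i)] If $\phi=\psi$ on $\Sigma$, then $\phi=\psi$.
\item[(ii)] If $\phi$ and $\psi$ are epimorphisms, then $\psi=\theta\circ\phi$ for an automorphism $\theta$ of $X'$.
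\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\cM$ consist of the pairs $(\Xi,\zeta)$ such that $\Xi$ is good, $\phi=\psi$ on $\Xi$, and $\phi_P=\psi_P$ for all panels $P$ of $\zeta$. By Lemma~\ref{lemma:tree}, $\phi=\psi$ on $Z(\Xi,P)=Z(\Xi,-P)$ for these panels. This gives (a) and (b) of Lemma~\ref{lemma:spread}. So $\phi$ and $\psi$ agree on a set of apartments covering $X$.

(ii) Let $\cM$ consist of the pairs $(\Xi,\zeta)$ such that $\Xi$ is good for both maps, and $\phi_P$ and $\psi_P$ have the same fibres for all panels $P$ of $\zeta$. Again Lemma~\ref{lemma:tree} gives (a) and (b). Below, ``taut'' refers to $\phi$.

We first show that two taut galleries $(x_j)$ and $(y_j)$ with the same first chamber and the same image under $\phi$ have the same image under $\psi$. We use descending induction on the first index $i$ with $x_i\neq y_i$. Choose $\Xi\in\cA$ containing $(x_j)$. Write $\Xi=\ell\times E$, using the wall through the panel which contains $x_{i-1}$, $x_i$ and $y_i$. By path lifting there is a good line $\ell_1$ with $\phi_T(\ell_1)=\phi_T(\ell)$ which agrees with $\ell$ on the side of $x_{i-1}$ and continues along the edge of $y_i$.

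Let $\iota:\Xi\to\ell_1\times E$ be the isomorphism with $\phi\iota=\phi$. Since $\phi_T$ and $\psi_T$ have the same fibres, also $\psi\iota=\psi$. The gallery $(\iota x_j)$ agrees with $(y_j)$ up to index $i$. This completes the induction.

For chambers $x$ of $X$ and $z'$ of $X'$, lifting a minimal gallery gives a chamber $z$ with
$$\phi z=z'\quad\text{and}\quad\delta(x,z)=\delta(\phi x,z').$$
Any two such chambers are joined to $x$ by taut galleries of the same type, and these have the same image under $\phi$. So $\theta_x(z'):=\psi z$ is well defined.

We show that it is independent of $x$. Let $Q$ be a panel, and let $p\in Q$ be any preimage of the projection of $z'$ onto $\phi Q$. A chamber $z$ which satisfies the displayed conditions for $p$ satisfies them for every $x\in Q$ with $\phi x\neq\phi p$. Hence $\theta_x(z')=\theta_p(z')$ for all these $x$ and $p$, so $\theta_x(z')$ is constant on $Q$.

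Thus $\theta=\theta_x$ does not depend on $x$, and $\theta\phi=\psi$. The map $\theta$ is a morphism because adjacent chambers have adjacent lifts. Exchanging $\phi$ and $\psi$ gives its inverse.
\end{proof}

\subsection{The root groups of $X(K)$}\label{section:formulas}

The half-apartments of the standard apartment are $(a,m)=\{p\mid a(p)+m\geq0\}$ with $m\in\Z$. We have $U_{(a,m)}=\{x_a(r)\mid\nu(r)\geq m\}$. The following relations can be found in~\cite[\S3]{Ste}. Over skew fields they are identities between elementary matrices.
\begin{gather}
\kappa(x_a(r))=\lambda(x_a(r))=x_{-a}(-r^{-1}),\label{eq:kappa}\\
\mu(x_a(r))\,x_b(t)\,\mu(x_a(r))^{-1}=x_{s_ab}(\pm r^itr^j),\label{eq:mu}\\
[x_a(r),x_b(t)]=\textstyle\prod_e x_{a_e}(C_e(r,t))\qquad(b\neq\pm a).\label{eq:comm}
\end{gather}
The signs, the integers $i,j$ and the monomials $C_e$, which have integer coefficients, do not depend on $K$.

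If $\Phi$ is simply laced, we regard every root as both long and short. In all cases there are simple roots $a$ (long) and $b$ (short) such that $a+b$ is a short root and the first factor in~\eqref{eq:comm} is $x_{a+b}(\pm rt)$.

\section{Proof of the main results}\label{section:proof}

Part (i) of Main Result~\ref{main1} is contained in Lemma~\ref{lemma:good}. We divide the rest into two statements, proved in Sections~\ref{section:nec} and~\ref{section:suf}. In both, $X$ and $X'$ are Bruhat--Tits buildings with a fixed identification $\Sigma\cong\Sigma'$.

\begin{thm}\label{thm:nec}
Let $\phi$ be a non-degenerate morphism extending the identification. Define
$$V_a=\{u\in U_a\mid u\Sigma\text{ is good}\},$$
and for $u\in V_a$ define $f_a(u)\in U'_a$ by $f_a(u)\Sigma'=\phi(u\Sigma)$. Then $(V_a,f_a)$ is a place, and $\phi\circ u=f_a(u)\circ\phi$ for all $u\in V_a$.
\end{thm}

\begin{thm}\label{thm:suf}
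Let $(V_a,f_a)$ be a place, and let $\Gamma$ be the group generated by the $\Gamma_a$. There is a unique $\Gamma$-equivariant morphism $\phi$ extending the identification. It is non-degenerate, Theorem~\ref{thm:nec} assigns the given place to it, and Main Result~\ref{main1}(iii) holds.
\end{thm}

The two constructions are then inverse to each other, and Main Result~\ref{main1} follows.

\subsection{Proof of Theorem~\ref{thm:nec}}\label{section:nec}

By (B1) the element $f_a(u)$ is well defined, and $f_a(V_\alpha)\subset U'_\alpha$. Let $L$ be the group of all pairs $(g,g')\in\Aut(X)\times\Aut(X')$ with $\phi g=g'\phi$.

\begin{lemma}\label{lemma:descend}
We have $\Gamma_a=L\cap(U_a\times U'_a)$. In particular, $V_a$ is a group and $f_a$ is a homomorphism.
\end{lemma}
\begin{proof}
The inclusion $\supset$ is clear. Let $u\in V_a$ and put $\psi=f_a(u)^{-1}\phi u$. This map sends $\Sigma$ isomorphically onto $\Sigma'$. It agrees with $\phi$ on a half-apartment, and hence on $\Sigma$.

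Choose a chamber of $\Sigma^\infty$ for which $a$ is dominant. As $\Phi$ is irreducible of rank at least two, $a$ is not simple for this chamber. So all its panels $P$ are interior to $a$. By~\eqref{eq:trivial}, applied in $X$ and in $X'$, we have $\psi_P=\phi_P$ for these panels. Proposition~\ref{prop:rigid}(i) gives $\psi=\phi$.
\end{proof}

It remains to check the four conditions. Given $\alpha$, we use the tree $T$ belonging to the wall of $a$. Write $\Sigma=\ell\times E$ and $\alpha=\rho\times E$, where $\rho$ is the ray from a vertex $v$ to an end $\epsilon_+$. Let $\epsilon_-$ be the other end of $\ell$.

\begin{lemma}
Conditions (P1) and (P4) hold.
\end{lemma}
\begin{proof}
Some edge at $v$ has its image outside $\phi_T(\ell)$. A good line containing this edge and $\rho$ yields a unit for $\alpha$. If $u\in V_aU_\beta$ for all $\beta$ of direction $a$, then $\phi$ is injective on every $u\beta$, and so on $u\Sigma$. This proves (P1).

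Let $x\subset\alpha$ and $y\subset-\alpha$ be adjacent chambers, and let $u\in U_\alpha\setminus U_{\alpha^+}$. Since $\mu(u)y=x$ and $\lambda(u)y=y$, we have
\begin{equation}\label{eq:swap}
uy=\kappa(u)^{-1}x.
\end{equation}
If $\phi(uy)\neq\phi x$, then $\alpha$ and $uy$ lie in a good apartment, so $uy\in V_\alpha y$. The stabilizer of $y$ in $U_a$ is $U_{\alpha^+}$, so $u\in V_\alpha U_{\alpha^+}$. Otherwise $\phi(uy)\neq\phi y$, and the same argument for $-\alpha$ gives $\kappa(u)^{-1}\in V_{-\alpha}U_{(-\alpha)^+}$.
\end{proof}

\begin{lemma}
Conditions (P2) and (P3) hold.
\end{lemma}
\begin{proof}
By (B3), an element of $[\Gamma_a,\Gamma_b]$ is a product $(u_1,u'_1)\cdots(u_r,u'_r)$ with $(u_i,u_i')\in U_{a_i}\times U'_{a_i}$. It belongs to $L$. Choose a panel $P$ on the wall of $a_1$ which is interior to $a_2,\dots,a_r$. By~\eqref{eq:trivial} we have $\phi_Pu_1=u_1'\phi_P$ on $T_P$. Lemma~\ref{lemma:tree} then shows that $u_1\Sigma$ is good, with image $u'_1\Sigma'$. So $(u_1,u'_1)\in\Gamma_{a_1}\subset L$, and (P2) follows by induction on $r$.

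Let $u$ be a unit for $\alpha$. The map $\phi_T$ sends the rays from $v$ to $\epsilon_+$, $\epsilon_-$ and $u\epsilon_-$ isometrically onto the three corresponding rays for $f_a(u)$. These start with distinct edges. So the line from $\epsilon_-$ to $u\epsilon_-$ is good. This line is $\kappa(u)^{-1}\ell$, and its image is $\kappa(f_a(u))^{-1}\phi_T(\ell)$. Hence $\kappa(g)\in\Gamma_{-a}$ for $g=(u,f_a(u))$. The same holds for $\lambda(g)=\kappa(g^{-1})^{-1}$. Therefore $\mu(g)\in L$, and the rest of (P3) follows from Lemma~\ref{lemma:descend}.
\end{proof}

This proves Theorem~\ref{thm:nec}.

\subsection{Proof of Theorem~\ref{thm:suf}}\label{section:suf}

The group $\Gamma$ acts on $X$ through its first component and on $X'$ through its second. Fix a chamber $c$ of $\Sigma$, and let $c'$ be the corresponding chamber of $\Sigma'$. We want to set $\phi(gc)=gc'$. So we have to show that $\Gamma$ is transitive on the chambers of $X$, and that the stabilizer of $c$ fixes $c'$.

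\subsubsection{Factorizations}

Let $M_\alpha$ be the set of non-units in $\Gamma_\alpha$. It is a proper subgroup of $\Gamma_\alpha$ containing $\Gamma_{\alpha^+}$. If $g$ is a unit for $\alpha$, then $\kappa(g)$ and $\lambda(g)$ are units for $-\alpha$, by (B2) and (P3).

Let $x\subset\alpha$ and $y\subset-\alpha$ be adjacent chambers of $\Sigma$, with common panel $Q$. By (P4) and~\eqref{eq:swap} we have $Q=\Gamma_\alpha y\cup\Gamma_{-\alpha}x$. For a unit $g\in\Gamma_{-\alpha}$, the chamber $gx=\kappa(g)^{-1}y$ lies in $\Gamma_\alpha y$. Hence
\begin{equation}\label{eq:panel}
Q=\Gamma_\alpha y\cup M_{-\alpha}x.
\end{equation}

Let $N\leq\Gamma$ be generated by the elements $\mu(g)$, for all units $g$. It acts in the same way on $\Sigma$ and $\Sigma'$, through a surjection $N\to W$. It permutes the groups $\Gamma_\alpha$ and $M_\alpha$ accordingly. Let $H$ be the kernel of $N\to W$.

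\begin{lemma}\label{lemma:rank1}
The sets $M_{-\alpha}H\Gamma_\alpha$ and $\Gamma_{(-\alpha)^+}H\Gamma_\alpha$ are groups.
\end{lemma}
\begin{proof}
Let $g\in\Gamma_\alpha$ be a unit and $h\in M_{-\alpha}$. Then $z=\lambda(g)^{-1}h$ is a unit for $-\alpha$, and
$$gh=\big(\kappa(g)^{-1}\mu(g)\kappa(z)^{-1}\mu(g)^{-1}\big)\cdot\big(\mu(g)\mu(z)\big)\cdot\lambda(z)^{-1}\in\Gamma_{-\alpha}H\Gamma_\alpha.$$
Let $x\subset\alpha$ be a chamber with a panel on the wall of $\alpha$. Its copy in $X'$ is fixed by $gh$ and by $H\Gamma_\alpha$. So it is fixed by the first factor, which therefore lies in $M_{-\alpha}$.

The units generate $\Gamma_\alpha$, being the complement of a proper subgroup. It follows that $M_{-\alpha}H\Gamma_\alpha$ is stable under left multiplication by $\Gamma_\alpha$, as well as by $H$ and $M_{-\alpha}$. So it is a group. The second set is the stabilizer in this group of the chamber $x$ of $X$.
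\end{proof}

Let $\sigma$ be a non-empty face of $c$, possibly $c$ itself. Put
$$Y_a=\{g\in\Gamma_a\mid g\text{ fixes $\sigma$ in $X$ and $c'$ in }X'\}.$$
For $\Psi\subset\Phi$ let $Y_\Psi$ be generated by the $Y_a$ with $a\in\Psi$. Let $B_\sigma=\langle H,Y_\Phi\rangle$ and $I=B_c$. Thus $I$ is generated by $H$ and the $\Gamma_\alpha$ with $c\subset\alpha$, and $I\leq B_\sigma$.

\begin{lemma}\label{lemma:iwahori}
For every positive system $\Psi$ we have $B_\sigma=Y_{-\Psi}HY_\Psi$. Moreover, $Y_\Psi=Y_{a_1}\cdots Y_{a_r}$ for an ordered enumeration $a_1,\dots,a_r$ of $\Psi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:fix}(ii), applied in $X$ and in $X'$, the groups $Y_a$ inherit the commutator relations (P2). This gives the second assertion.

Consider two opposite roots. If $\sigma$ lies on a wall parallel to theirs, then their two groups $Y_{\pm a}$ are $\Gamma_\alpha$ and $M_{-\alpha}$, where $\alpha$ is the side of this wall containing $c$. Otherwise they are $\Gamma_\alpha$ and $\Gamma_{(-\alpha)^+}$, where $c\subset\alpha\cap(-\alpha)^+$. In both cases Lemma~\ref{lemma:rank1} gives $Y_{-a}HY_a=Y_aHY_{-a}$.

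Let $a$ be simple in $\Psi$, and put $\Psi_0=\Psi\setminus\{a\}$. The groups $Y_{\pm a}$ and $H$ normalize $Y_{\Psi_0}$ and $Y_{-\Psi_0}$. So
$$Y_{-\Psi}HY_\Psi=Y_{-\Psi_0}\,(Y_{-a}HY_a)\,Y_{\Psi_0}$$
does not change when $\Psi$ is replaced by $s_a\Psi$. This set is therefore independent of $\Psi$. Hence it is stable under left multiplication by $H$ and by every $Y_b$, and it equals $B_\sigma$.
\end{proof}

\subsubsection{Stabilizers}

For $s\in S$ let $\alpha_s$ be the half-apartment which contains $c$ but not the chamber of $\Sigma$ that is $s$-adjacent to $c$. Put $m_s=\mu(g_s)$ for some unit $g_s\in\Gamma_{\alpha_s}$. For $J\subset S$ let
$$N_J=\langle H,m_s\mid s\in J\rangle,\qquad\Gamma_J=\langle I,N_J\rangle.$$
Every half-apartment can be moved by $W$ to one containing $c$, so $\Gamma_S=\Gamma$. By~\eqref{eq:panel}, $\Gamma_{\{s\}}$ is transitive on the $s$-panel of $c$. It follows that $\Gamma_J$ is transitive on the $J$-residue of $c$, for every $J$.

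\begin{lemma}\label{lemma:local}
Let $J\neq S$, and let $\sigma$ be the face of $c$ belonging to the $J$-residue. In $\Gamma_J$, the stabilizer of $c$ is $I$ and the stabilizer of $c'$ is $B_\sigma$.
\end{lemma}
\begin{proof}
A half-apartment containing $\sigma$ can be moved by $N_J$ to one containing $c$. So $B_\sigma\leq\Gamma_J$. We first prove that
\begin{equation}\label{eq:bruhat}
\Gamma_J=IN_JB_\sigma.
\end{equation}
It suffices to show that the right side is stable under left multiplication by $m_s$ for $s\in J$. Write $\alpha=\alpha_s$. Apply Lemma~\ref{lemma:iwahori} to $I$, with $a$ simple in $\Psi$ and the factor $Y_a=\Gamma_\alpha$ placed last. The reflection $s_\alpha$ permutes the half-apartments other than $\alpha$ which contain $c$. Hence $m_sI\subset Im_s\Gamma_\alpha$.

Now let $g\in\Gamma_\alpha$ and $w\in N_J$. If $g\in M_\alpha$ or $c\subset w^{-1}\alpha$, then $w^{-1}gw\in B_\sigma$, so $m_sgw\in N_JB_\sigma$. Otherwise $g$ is a unit and $c\subset w^{-1}(-\alpha)$. In that case
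$$m_sgw=\big(m_s\kappa(g)^{-1}m_s^{-1}\big)\big(m_s\mu(g)w\big)\big(w^{-1}\lambda(g)^{-1}w\big)\in IN_JI.$$
This proves~\eqref{eq:bruhat}. As $I$ and $B_\sigma$ fix $c'$, and the stabilizer of $c'$ in $N$ is $H$, the assertion on $c'$ follows.

Choose a positive system $\Psi$ containing the directions of all $\alpha\supset c$ whose wall contains $\sigma$. A generic vector pointing from an interior point of $\sigma$ into $c$ defines such a system. For the groups $Y_a$ attached to $\sigma$ we then have $Y_\Psi\leq I$. So $\Gamma_J=IN_JY_{-\Psi}I$.

Suppose that $wy$ fixes $c$, where $w\in N_J$ and $y\in Y_{-\Psi}$. The element $y$ fixes a sector of $\Sigma$ pointwise and maps $c$ into $\Sigma$. By Lemma~\ref{lemma:fix}(i) it fixes $c$, and so $w\in H$. Write $y$ as an ordered product, using Lemma~\ref{lemma:iwahori}. By Lemma~\ref{lemma:fix}(ii) each factor fixes $c$, and hence lies in $I$. Thus $wy\in I$.
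\end{proof}

\begin{prop}\label{prop:global}
The stabilizer of $c$ in $\Gamma$ is $I$.
\end{prop}
\begin{proof}
Make $\Gamma/I$ into a chamber system, with $gI$ and $hI$ in the same $s$-panel when $g^{-1}h\in\Gamma_{\{s\}}$. It is connected, and its $J$-residues are the sets $g\Gamma_J/I$. Since $|S|\geq3$, Lemma~\ref{lemma:local} shows that $gI\mapsto gc$ maps each residue of rank at most two bijectively onto a residue of $X$. So this map is a $2$-covering. Buildings are simply $2$-connected (\cite{Tit81}, \cite[Thm.~4.3]{Ron}), so it is a bijection.
\end{proof}

\subsubsection{Constructing the morphism}

The group $\Gamma$ is transitive on the chambers of $X$, and $I$ fixes $c'$. By Proposition~\ref{prop:global}, the formula $\phi(gc)=gc'$ defines the unique $\Gamma$-equivariant map on chambers with $\phi c=c'$.

This map is a morphism because $\Gamma_{\{s\}}$ stabilizes the $s$-panel of $c'$. It extends the identification because $N\leq\Gamma$. It is non-degenerate because $c'$, $m_sc'$ and $g_sm_sc'$ are distinct.

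\begin{lemma}\label{lemma:recover}
Theorem~\ref{thm:nec} assigns the place $(V_a,f_a)$ to $\phi$.
\end{lemma}
\begin{proof}
If $u\in V_a$, then by equivariance $u\Sigma$ is good, with image $f_a(u)\Sigma'$.

Conversely, let $u\in U_\alpha$ be such that $u\Sigma$ is good. Take $x$ and $y$ as in~\eqref{eq:panel}. We have $\phi(uy)\neq\phi x$, whereas all of $M_{-\alpha}x$ is mapped to $\phi x$. So $uy=vy$ for some $v\in V_\alpha$. Then $v^{-1}u\in U_{\alpha^+}$, and $v^{-1}u\Sigma$ is again good. Repeating the argument gives $u\in V_aU_\beta$ for all $\beta$ of direction $a$. By (P1), $u\in V_a$.
\end{proof}

\begin{lemma}
The group $\Gamma$ is transitive on the good apartments.
\end{lemma}
\begin{proof}
First let $\Xi$ be a good apartment which shares a chamber $\xi_0$ at infinity with $\Sigma$. Let $\xi_0,\dots,\xi_r$ be a minimal gallery in $\Sigma^\infty$ ending at $-\xi_0$. Suppose that $\Xi^\infty$ contains $\xi_0,\dots,\xi_{i-1}$. Let $P$ be the panel between $\xi_{i-1}$ and $\xi_i$, and let $a$ be the root containing $\xi_{i-1}$ but not $\xi_i$.

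The apartment $\Xi$ determines a good line in $T_P$, with ends $\xi_{i-1}$ and $\zeta$, say. The corresponding apartment of $Z(\Sigma,P)$ is good. It is therefore $u\Sigma$ for some $u\in V_a$, by Lemma~\ref{lemma:recover}. This $u$ fixes $\xi_0,\dots,\xi_{i-1}$ and maps $\xi_i$ to $\zeta$. So the boundary of $u^{-1}\Xi$ contains $\xi_0,\dots,\xi_i$. After $r$ steps we arrive at $\Sigma$.

Now let $\Xi$ be any good apartment. We may assume that it contains $c$. Take generic galleries $(x_i)$ in $\Sigma$ and $(y_i)$ in $\Xi$ with $x_0=y_0=c$. By Lemma~\ref{lemma:good}, the gallery $\dots,x_{-1},c,y_1,\dots$ lies in a good apartment. This apartment shares a chamber at infinity with $\Sigma$ and another with $\Xi$. It remains to apply the first case twice.
\end{proof}

If $f_a(V_\alpha)=U'_\alpha$ for all $\alpha$, then $\phi$ is surjective on the panels of $c$, and so on all panels. Conversely, let $\phi$ be an epimorphism. By path lifting in the tree, every apartment of $X'$ containing $\phi\alpha$ is the image of a good apartment containing $\alpha$. Hence $f_a(V_\alpha)=U'_\alpha$. This completes the proof of Theorem~\ref{thm:suf}.

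\subsection{Proof of Main Result~\ref{main2}}

Let $\phi:X\to X'$ be an epimorphism, with $X$ a Bruhat--Tits building. Let $\Sigma'$ and $\Xi'$ be apartments of $X'$ whose boundaries contain a common root $a$. They then share a half-apartment. By Lemma~\ref{lemma:good}, $\Sigma'$ is the image of a good apartment $\Sigma$. By path lifting, $\Xi'$ is the image of a good apartment $u\Sigma$ with $u\in U_a$.

The apartment $\Sigma$ is good for both $\phi$ and $\phi u$. By~\eqref{eq:trivial}, $(\phi u)_P=\phi_P$ for all panels $P$ interior to $a$. As in Lemma~\ref{lemma:descend}, these include all panels of some chamber. Proposition~\ref{prop:rigid}(ii) gives an automorphism $\theta$ of $X'$ with $\theta\phi=\phi u$. It maps $\Sigma'$ to $\Xi'$.

For $P$ interior to $a$ we have $\theta\phi_P=\phi_P$, and $\phi_P$ is surjective. So $\theta$ acts trivially on $T_{P'}$, and fixes every chamber on $P'$. Thus $\theta$ induces an element of the root group of $a$ in $(X')^\infty$. This shows that $(X')^\infty$ is Moufang. \qed

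\subsection{Proof of Main Result~\ref{main3}}

\subsubsection{From affine places to morphisms}\label{section:ring1}

Let $(A,f)$ be an affine place and put $R=A[\pi^{-1}]$. By (A1) we have $R\cap\pi^m\cO_K=\pi^mA=A\pi^m$ for all $m\in\Z$. In particular $R$ is closed in $K$. Put $V_a=x_a(R)$ and $f_a(x_a(r))=x_a(f(r))$. Then (P1) holds, with $x_a(\pi^m)$ as a unit for $(a,m)$. Condition (P2) follows from~\eqref{eq:comm}.

Suppose that $b\in A$ and $\nu'(f(b))=0$. By (A2), $b$ is invertible modulo $\pi A$. Since $A$ is closed, a geometric series shows that $b\in A^*$. So the units for $(a,m)$ are the $x_a(r)$ with $r\in\pi^mA^*$. These $r$ are invertible in $R$, and (P3) follows from~\eqref{eq:kappa} and~\eqref{eq:mu}.

Finally, let $r=\pi^mb$ with $b\in\cO_K^*$. As $\overline A$ is total, $r\in\pi^mA+\pi^{m+1}\cO_K$ or $r^{-1}\in A\pi^{-m}+\pi^{1-m}\cO_K$. This is (P4). Main Result~\ref{main1} now gives part (i) and the first assertion of part (iii).

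\subsubsection{The ring of a morphism}

Let $\phi$ be a non-degenerate morphism from $X(K)$ to any Bruhat--Tits building $X'$. After composing with a type-preserving element of $G(K)$, we may assume that $\Sigma$ is good. Let $(V_a,f_a)$ be the place of $\phi$. After composing with a diagonal element fixing $\Sigma$ pointwise, we may also assume that $x_a(1)$ is a unit for $(a,0)$ for every simple root $a$.

Write $V_a=x_a(R_a)$, so that $R_a$ is a closed additive subgroup of $K$. For $r\in R_a$ put
$$\omega_a(r)=\sup\{m\mid f_a(x_a(r))\in U'_{(a,m)}\}\in\Z\cup\{\infty\}.$$
Then $\omega_a(r)\geq\nu(r)$ and $\omega_a(r-t)\geq\min(\omega_a(r),\omega_a(t))$. By (P3) and~\eqref{eq:mu}, $R_a$ and $\omega_a$ depend only on the length of $a$. We denote them by $R_{\mathsf l},\omega_{\mathsf l}$ for long roots and by $R_{\mathsf s},\omega_{\mathsf s}$ for short roots. Note that $\omega_{\mathsf l}(1)=\omega_{\mathsf s}(1)=0$.

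We record three consequences of the axioms.
\begin{itemize}
\item[(1)] If $r\in R_{\mathsf l}$ and $t\in R_{\mathsf s}$, then $rt\in R_{\mathsf s}$ and $\omega_{\mathsf s}(rt)\geq\omega_{\mathsf l}(r)+\omega_{\mathsf s}(t)$.
\item[(2)] If $r\in R_{\mathsf l}$ and $\omega_{\mathsf l}(r)=\nu(r)=m\in\Z$, then $r^{-1}\in R_{\mathsf l}$ and $\omega_{\mathsf l}(r^{-1})=-m$.
\item[(3)] If $r\in K$ and $\nu(r)=m\in\Z$, then there is a $t\in R_{\mathsf l}$ such that either $\nu(r-t)>m$, or both $\nu(tr-1)>0$ and $\omega_{\mathsf l}(t)>-m$.
\end{itemize}
For (1), apply (P2) to the simple roots $a,b$ from Section~\ref{section:formulas}. For the inequality, take integers $i\leq\omega_{\mathsf l}(r)$ and $j\leq\omega_{\mathsf s}(t)$, and apply Lemma~\ref{lemma:fix}(ii) in $X'$ to a point $p$ with $a(p)=-i$ and $b(p)=-j$. Statement (2) follows from (P3) and~\eqref{eq:kappa}. Statement (3) is~\eqref{eq:panel} for the chamber $x_a(r)y=x_{-a}(r^{-1})x$.

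\begin{lemma}\label{lemma:ring}
The groups $R_{\mathsf l}$ and $R_{\mathsf s}$ coincide and form a subring $R$ of $K$. If $f:R\to K'$ is a ring homomorphism with $\nu'\circ f=\omega_{\mathsf l}$, then $f$ restricts to an affine place on $A=R\cap\cO_K$, and $R=A[\pi^{-1}]$.
\end{lemma}
\begin{proof}
By (1), $R_{\mathsf l}\subset R_{\mathsf s}$. Let $0\neq r\in R_{\mathsf s}$ and choose $t$ as in (3). In the second alternative we would have $\omega_{\mathsf s}(tr)>0$ and $\omega_{\mathsf s}(tr-1)>0$, contradicting $\omega_{\mathsf s}(1)=0$. So $r-t\in R_{\mathsf s}$ has larger valuation than $r$. Repeating this shows that $r$ lies in the closed group $R_{\mathsf l}$. Hence $R_{\mathsf l}=R_{\mathsf s}$, and this is a ring by (1).

By (P1) there is a $\pi\in R$ with $\nu(\pi)=\omega_{\mathsf l}(\pi)=1$. By (2) it is invertible in $R$. This gives (A1) and $R=A[\pi^{-1}]$. By (3) with $m=0$, every element of $\overline K\setminus\overline A$ has its inverse in the kernel of $\overline A\to\overline{K'}$. This gives (A2).
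\end{proof}

We can now prove part (ii). Let $X'=X(K')$. Composing with an element of $G(K')$, we arrange that $\phi$ is the identity on $\Sigma$ and that $f_a(x_a(1))=x_a(1)$ for simple $a$. By~\eqref{eq:mu}, the $f_a$ are then given in coordinates by two additive maps $f_{\mathsf l},f_{\mathsf s}:R\to K'$. Condition (P2) gives $f_{\mathsf s}(rt)=f_{\mathsf l}(r)f_{\mathsf s}(t)$. So $f=f_{\mathsf l}=f_{\mathsf s}$ is a ring homomorphism. By Lemma~\ref{lemma:ring}, $\phi=\phi_{A,f}$.

For uniqueness, let $K$ and $K'$ be commutative, and suppose that $\phi_{A_1,f_1}=g'\phi_{A,f}g^{-1}$. Then $g^{-1}\Sigma$ is good for $\phi_{A,f}$. The group $\Gamma$ of $\phi_{A,f}$ is transitive on good apartments and contains $N$. After multiplying $(g,g')$ by an element of $\Gamma$, we may therefore assume that $g$ fixes $\Sigma$ pointwise. Then so does $g'$, and both are diagonal.

Let $\Lambda,\Lambda_1\subset K\times K'$ be the graphs of the extensions of $f$ and $f_1$. Comparing places gives $\Lambda_1=\Lambda e$ for an invertible $e\in K\times K'$. Both graphs are subrings. From $1\in\Lambda_1$ we get $e^{-1}\in\Lambda$, and from $e^2\in\Lambda_1$ we get $e\in\Lambda$. Hence $\Lambda_1=\Lambda$.

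\subsubsection{The target of an epimorphism}

Let $\phi:X(K)\to X'$ be an epimorphism onto any building. By Main Result~\ref{main2}, the preceding construction of $R$, $\omega_{\mathsf l}$ and $\omega_{\mathsf s}$ applies. By (1), $\omega_{\mathsf s}\geq\omega_{\mathsf l}$.

Let $r\in R$ with $\omega_{\mathsf l}(r)=m<\infty$. Since $f_a(V_\alpha)=U'_\alpha$, there is an $r_0\in R$ with $\nu(r_0)=m$ and $\omega_{\mathsf l}(r-r_0)=\infty$. By (2), $r_0$ is invertible in $R$. By (1),
$$0=\omega_{\mathsf s}(r_0^{-1}r_0)\geq-m+\omega_{\mathsf s}(r_0).$$
Hence $\omega_{\mathsf s}(r)=\omega_{\mathsf s}(r_0)=m$. So $\omega_{\mathsf s}=\omega_{\mathsf l}=:\omega$.

By (1), $\mathfrak p=\{r\in R\mid\omega(r)=\infty\}$ is a two-sided ideal. Every non-zero class has an invertible representative $r_0$ as above, so $K'=R/\mathfrak p$ is a skew field. By (1) and (2), $\omega$ induces a discrete valuation on $K'$. This valuation is complete, since a series whose terms tend to zero lifts to such a series in $R$. By Lemma~\ref{lemma:ring}, the quotient map $f:R\to K'$ defines an affine place, and $f(A)=\cO_{K'}$.

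Each $f_a$ factors through an isomorphism $x_a(K')\to U'_a$ which respects the filtrations. These isomorphisms form a place from $X(K')$ to $X'$. Indeed, (P1) and (P4) are immediate. Conditions (P2) and (P3) follow by lifting elements to $X(K)$, units being lifted to units, and using these conditions for $\phi$ and for $\phi_{A,f}$. The resulting morphism $\theta:X(K')\to X'$ is bijective on panels, so it is an isomorphism. By equivariance, $\phi=\theta\circ\phi_{A,f}$. This completes the proof of Main Result~\ref{main3}. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
The total subrings of $\Q$ are $\Q$ and the rings $\Z_{(p)}$. If $\overline A=\Q$, then $\phi_{A,f}$ is injective on panels, and hence injective. So by Main Result~\ref{main3}(iii), the target of a non-injective epimorphism is $X(F)$ for a complete field $F$ with residue field $\mathbb F_p$.

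Conversely, let $F$ be a local field of residue characteristic $p$, with uniformizer $\varpi$. The substitution $t\mapsto\varpi$ defines an affine place $f:A=\Z_{(p)}[[t]]\to\cO_F$. It is surjective if the residue field is $\mathbb F_p$. This proves (i).

For these places, the groups $V_\alpha$ and their units depend only on $p$. Hence so do the groups induced on $X$ by $\Gamma$ and by $B_\sigma$. By Lemma~\ref{lemma:local}, the chambers in the residue of $\sigma$ with the same image as $c$ form the orbit $B_\sigma c$. Since $\Gamma$ is chamber-transitive, (ii) follows.

For (iii), choose $\varpi$ such that $F=\Q_p(\varpi)$. This is possible because the uniformizers form an open set, which is not covered by the finitely many proper intermediate fields. We have $\Z_p[\varpi]=\Z+\varpi\Z_p[\varpi]$, and iterating gives $f(A)=\Z_p[\varpi]$. This ring is open in $F$, so $f(A[t^{-1}])=F$. Thus the group induced by $\Gamma$ on $X(F)$ contains all root groups $x_a(F)$ and is chamber-transitive. Hence $\phi_{A,f}$ is surjective.
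\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ainf}]
We use the following facts from~\cite[\S1]{Fon}. The ring $\Ainf=\Witt(\cO_C^\flat)$ has a surjection onto $\cO_C$. Its kernel is generated by the non-zero-divisor $\xi=p-[p^\flat]$, and $\Ainf$ is $\xi$-adically complete. The $\xi$-adic completion $\BdR$ of $\Ainf[1/p]$ is a complete discrete valuation ring with uniformizer $\xi$ and residue field $C$, so it is isomorphic to $C[[t]]$. Finally, if a commutative ring $A$ surjects onto $\cO_C$ with kernel $\mathfrak a$ and is $(p,\mathfrak a)$-adically complete, then there is a unique homomorphism $\iota:\Ainf\to A$ over $\cO_C$.

The canonical map $\Ainf\to\Witt(k)$ sends $\xi$ to $p$. So it is an affine place of the required kind.

Let $(A,f)$ be any such affine place. Each $A/\pi^mA$ is an iterated extension of copies of $\cO_C$, so it is $p$-torsion free and $p$-adically complete. Hence $A$ is $(p,\pi)$-adically complete, and we obtain $\iota:\Ainf\to A$. A homomorphism between Witt rings of perfect rings is determined by its reduction modulo $p$. So $f\iota$ is the canonical map.

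Write $\iota(\xi)=\pi b$ with $b\in A$. Then $f(\pi)f(b)=p$, so $\nu'(f(b))=0$. As in Section~\ref{section:ring1}, $b\in A^*$. Therefore $\iota$ induces isomorphisms $\xi^m\Ainf/\xi^{m+1}\Ainf\to\pi^mA/\pi^{m+1}A$ for all $m\geq0$. By completeness, $\iota$ is an isomorphism. Since $\overline A[1/p]=C$, the ring $\cO_K$ is the $\pi$-adic completion of $A[1/p]$. So $\iota$ extends to an isomorphism $\BdR\to\cO_K$ inducing the identity on $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.
\bibitem{And} J. Andr\'e, \"Uber Homomorphismen projektiver Ebenen, \emph{Abh. Math. Sem. Univ. Hamburg} 34 (1969), 98--114.
\bibitem{Ans} J. Ansch\"utz, Extending torsors on the punctured $\mathrm{Spec}(\Ainf)$, arXiv:1804.06356.
\bibitem{AFJ} R. Appenzeller, X. Flamm and V. Jaeck, Morphisms of generalized affine buildings, arXiv:2601.04130.
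\bibitem{Ban} K. Bando, Derived Satake category and affine Hecke category in mixed characteristics, arXiv:2310.16244.
\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur un corps local, I, \emph{Publ. Math. IH\'ES} 41 (1972), 5--251.
\bibitem{FF} J. R. Faulkner and J. C. Ferrar, Homomorphisms of Moufang planes and alternative places, \emph{Geom. Dedicata} 14 (1983), 215--223.
\bibitem{Fon} J.-M. Fontaine, Le corps des p\'eriodes $p$-adiques, \emph{Ast\'erisque} 223 (1994), 59--111.
\bibitem{Kli} W. Klingenberg, Projektive Geometrien mit Homomorphismus, \emph{Math. Ann.} 132 (1956), 180--200.
\bibitem{KW} L. Kramer and R. M. Weiss, Coarse equivalences of Euclidean buildings (with an appendix by J. Schillewaert and K. Struyve), arXiv:0902.1332.
\bibitem{PZ} G. Pappas and X. Zhu, Local models of Shimura varieties and a conjecture of Kottwitz, \emph{Invent. Math.} 194 (2013), 147--254.
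\bibitem{Ron} M. Ronan, \emph{Lectures on Buildings}, Academic Press, 1989.
\bibitem{SS12} P. Schwer and K. Struyve, $\Lambda$-buildings and base change functors, \emph{Geom. Dedicata} 157 (2012), 291--317.
\bibitem{SS} P. Schwer and K. Struyve, Epimorphisms of pseudo-quadratic polar spaces, arXiv:1210.8356.
\bibitem{Sko} L. A. Skornjakov, Homomorphisms of projective planes and T-homomorphisms of ternaries, \emph{Mat. Sb.} 43 (1957), 285--294.
\bibitem{Ste} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.
\bibitem{Str} K. Struyve, On epimorphisms of spherical Moufang buildings, arXiv:1107.4266.
\bibitem{Tit74} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.
\bibitem{Tit81} J. Tits, A local approach to buildings, in \emph{The Geometric Vein}, Springer, 1981, 519--547.
\bibitem{Tit86} J. Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. 1181, Springer, 1986, 159--190.
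\bibitem{Wei} R. M. Weiss, \emph{The Structure of Affine Buildings}, Ann. of Math. Stud. 168, Princeton University Press, 2009.
\end{thebibliography}

\end{document}
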